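\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sig}{\mathsf{SS}}
\newcommand{\NF}{\operatorname{NF}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\size}{\mathsf{size}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\title{Optimal truncation levels for two-parameter sums signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

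\begin{document}
\maketitle

\begin{abstract}
The two-parameter sums signature of Diehl and Schmitz determines an image up to warping and constants. We determine how much of the signature is needed. For $m,n\ge3$, the coefficients of weight at most $m+n-2$ separate all $m\times n$ images over any integral domain, and over $\C$ no smaller weight does. The original argument uses weights up to $mn+1$. For Lipschitz-stable recovery of real images, our level is optimal up to one. A generic $n\times n$ image needs only weight $(2+o(1))\log n/\log\log n$. This constant is optimal as well, and we find it for every number $p\ge2$ of parameters.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{signature} encodes data by an infinite, graded family of polynomial features. For discrete time series, the \emph{iterated-sums signature} \cite{DET20} evaluates quasisymmetric functions at the increments, and so is invariant under time warping. Diehl and Schmitz \cite{DS22} carried this construction over to images. They proved that their \emph{two-parameter sums signature} is complete: two images have the same signature exactly when they agree up to constants and repetition of rows and columns.

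Any computation keeps only the coefficients up to some weight, the \emph{truncation level}. Their number grows faster than exponentially with the level. In this article we ask at which level completeness sets in, and we answer the question in the worst case and in the generic case.

\bigskip
\textbf{Related work}

The completeness theorem in \cite[Sections 2.3 and 2.4]{DS22} states no level. Its proof, which adapts the one-parameter argument of \cite{DET22}, obtains each entry as a quotient of two coefficients and uses weights up to $mn+1$ on an $m\times n$ image. We borrow this quotient device. Subsequent work has treated the underlying Hopf algebra \cite{ST24,FMP25} and the varieties of one-parameter sums signatures \cite{BP23}. For iterated \emph{integrals}, recovery from truncated signatures is studied for paths in \cite{AFS19,PSS19,Sch25}, and signature varieties of membranes in \cite{LS24,ARS26}. We know of no earlier sharp truncation level for sums signatures.

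A combinatorial relative is the reconstruction of binary words and matrices from their $k$-decks \cite{KR97,KLS09,ZZ24}. There, $k=O(n^{1/2})$ and $k=O(n^{2/3})$ suffice, respectively, and the optimal order is unknown.

Two classical tools enter our proofs. The first is the vanishing of quasisymmetric functions at roots of unity, which is known from the theory of Klyachko's idempotent \cite{Kly74,KLT97}. The second is Jennrich's simultaneous diagonalization \cite{Har70,LRA93}. We include proofs of the forms we need.

\bigskip
\textbf{Notation}

We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$ and $[n]=\{1,\dots,n\}$. Tuples are set in bold and compared entrywise. For $\bn\in\N^p$ let $[\bn]=[n_1]\times\dots\times[n_p]$. The letter $\K$ stands for an integral domain, and $d\in\N$ for the number of channels.

\subsection{Warping invariants of bounded weight}

An \textbf{$m\times n$ image} is a map $X:\N^2\to\K^d$ that is constant outside $[m]\times[n]$. Write $X\sim X'$ if two images are related by repeating rows, repeating columns and adding constants. The differences
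\[
(\delta X)_{i,j}=X_{i+1,j+1}-X_{i+1,j}-X_{i,j+1}+X_{i,j}
\]
form an $m\times n$ matrix, and every such matrix arises in this way. By \cite[Section 2.4]{DS22}, $X\sim X'$ holds if and only if $\delta X$ and $\delta X'$ coincide after their zero rows and columns are deleted. The invariants of \cite{DS22} are $\Psi_{\ba}(X)=\langle\Sig(\delta X),\ba\rangle$, where $\ba$ is a matrix composition (Section~\ref{sec:main}).

For $(m,n)\neq(1,1)$ put
\[
\ell(m,n):=\max\{m+n-2,\;m+1,\;n+1\}.
\]
This equals $m+n-2$ when $m,n\ge3$. Our main result, Theorem~\ref{thm:main}, says that for all $m\times n$ images
\[
X\sim X'\iff \Psi_{\ba}(X)=\Psi_{\ba}(X')\ \text{ for all $\ba$ of weight at most }\ell(m,n),
\]
and that over $\C$ the number $\ell(m,n)$ cannot be lowered for any $(m,n)$. Theorem~\ref{thm:stable} shows that real images need almost the same level if recovery is to be stable. Theorem~\ref{thm:generic} and Corollary~\ref{cor:generic} give the much smaller level for generic images.

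For $1024\times1024$ images, the proof in \cite{DS22} goes up to weight $1\,048\,577$. The exact level over $\C$ is $2046$, and weight $20$ suffices outside a hypersurface.

\subsection{Illustration of the worst case}

Let $\omega=e^{2\pi i/3}$ and consider the difference matrices
\[
\begin{bmatrix}1&\omega&\omega^2&0\\0&0&0&1\\0&0&0&\omega\\0&0&0&\omega^2\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}1&0&0&0\\\omega&0&0&0\\\omega^2&0&0&0\\0&1&\omega&\omega^2\end{bmatrix}.
\]
They consist of the same row block and the same column block, in opposite orders. All coefficients of weight one and two vanish on each block. A coefficient that detects the order has to involve both blocks, and so has weight at least $3+3$. Hence the two signatures agree up to weight $5$, in accordance with $\ell(4,4)=6$.

Section~\ref{sec:main} states the results, and Section~\ref{sec:algo} describes the reconstruction of generic data. The longer proofs are collected in Section~\ref{sec:proofs}.

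\section{Truncated sums signatures}\label{sec:main}

We work with $p$ parameters. The setting of \cite{DS22} is $p=2$.

An \textbf{array} of format $\bn\in\N^p$ is a map $Z:[\bn]\to\K^d$, and $Z_{\bx,j}$ is the $j$-th channel of its entry at $\bx$. A \textbf{slice} is a set $\{\bx\mid x_a=i\}$, where $a\in[p]$ is an axis. An array is \textbf{packed} if it vanishes on no slice, and its format is then also called its size. Deleting all zero slices of $Z$ gives its packed \textbf{normal form} $\NF(Z)$, which is empty if $Z=0$.

A \textbf{composition} of size $\bs$ is a map $\ba:[\bs]\to\N_0^d$ that vanishes on no slice. Its \textbf{weight} is $\sum_{\by,j}\ba_{\by,j}$. We also admit the empty composition, of weight zero.

\begin{definition}
The \textbf{sums signature} $\Sig(Z)$ is the formal series with constant term $1$ and coefficients
\[
\langle\Sig(Z),\ba\rangle:=\sum_{\iota}\ \prod_{\by\in[\bs]}\ \prod_{j=1}^d Z_{\iota(\by),j}^{\ba_{\by,j}},
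\]
where $\iota=(\iota_1,\dots,\iota_p)$ runs over all tuples of strictly increasing maps $\iota_a:[s_a]\to[n_a]$. The family of coefficients of weight at most $k$ is denoted by $\Sig_{\le k}(Z)$.
\end{definition}

A summand vanishes if $\iota$ meets a zero slice. Hence $\Sig(Z)=\Sig(\NF(Z))$.

Two $k$-tuples of positions have the same \textbf{order type} if, on every axis, their coordinates satisfy the same equalities and inequalities. An \textbf{order sum} of degree $k$ is an expression
\[
\sum_{\bx^1,\dots,\bx^k}f(\bx^1,\dots,\bx^k)\,Z_{\bx^1,j_1}\cdots Z_{\bx^k,j_k}
\]
with fixed channels $j_1,\dots,j_k$ and an integer-valued function $f$ of the order type.

\begin{lemma}\label{lem:order}
Every coefficient of weight $k$ is an order sum in which $f$ is the indicator of one order type. Every order sum of degree $k$ is an integer linear combination of coefficients of weight $k$, and this combination does not depend on $Z$.
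\end{lemma}
\begin{proof}
Given an order type, replace coordinates by their ranks and record the channels with multiplicity. This produces a composition $\ba$ of weight $k$, and every such composition arises in this way. The tuples of the given type correspond bijectively to the maps $\iota$ in the definition of $\langle\Sig(Z),\ba\rangle$. For the second claim, split the sum by order type.
\end{proof}

\subsection{Separation of all arrays}

\begin{definition}
Let $L_\K(\bn)$ be the least $k$ such that, for all arrays $Z,Y$ of format $\bn$,
\[
\Sig_{\le k}(Z)=\Sig_{\le k}(Y)\implies \NF(Z)=\NF(Y).
\]
\end{definition}

Clearly $L_\K(1,1)=1$. The following theorem covers all other formats with two parameters.

\begin{theorem}\label{thm:main}
Let $(m,n)\ne(1,1)$ and $d\in\N$.
\begin{enumerate}
\item For every integral domain, $L_\K(m,n)\le\ell(m,n)$.
\item $L_\C(m,n)=\ell(m,n)$.
\item If $m,n\ge3$, then $L_\K(m,n)=m+n-2$ for every algebraically closed field $\K$.
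\end{enumerate}
\end{theorem}

The proof is given in Sections~\ref{sec:covers} and~\ref{sec:roots}. For more parameters the same method yields the following bounds.

\begin{theorem}\label{thm:p}
Let $p\ge2$ and $n_1,n_2\ge2$. Then $L_\K(\bn)\le1+\sum_a(n_a-1)$ for every integral domain, and $L_\C(\bn)\ge\ell(n_1,n_2)$.
\end{theorem}

\subsection{Stable separation}

The examples behind Theorem~\ref{thm:main} are not real. A linear level is nevertheless unavoidable for real data, once small errors in the coefficients are required to cause proportionally small errors in the array.

\begin{definition}
Let $\K\in\{\R,\C\}$. A level $k$ is \textbf{stable} for $\bn$ if, on the open set of packed arrays of size $\bn$, the map $\Sig_{\le k}$ is injective and has injective differential everywhere. Let $L^{\mathsf{st}}_\K(\bn)$ be the least stable level.
\end{definition}

Equivalently, on each compact set of packed arrays there is an estimate
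\[
\|Z-Y\|\le \mathrm{const}\cdot\|\Sig_{\le k}(Z)-\Sig_{\le k}(Y)\|.
\]

\begin{theorem}\label{thm:stable}
Let $\K\in\{\R,\C\}$, $p\ge2$ and $n_a\ge3$ for all $a$. Then
\[
1+\sum_a(n_a-2)\ \le\ L^{\mathsf{st}}_\K(\bn)\ \le\ 1+\sum_a(n_a-1).
\]
For two parameters and $m,n\ge3$,
\[
m+n-3\ \le\ L^{\mathsf{st}}_\R(m,n)\ \le\ m+n-2\ =\ L^{\mathsf{st}}_\C(m,n).
\]
\end{theorem}

The proof is in Section~\ref{sec:stable}.

\subsection{Separation of generic arrays}

In the next statement only $Z$ is assumed to be generic. The competing array $Y$ is arbitrary.

\begin{theorem}\label{thm:generic}
Let $p\ge2$, and let $c,h\in\N$ satisfy $c\le n_a\le c^{(p-1)h}$ for all $a$. Put $k=p(c+h)+2$. Over every integral domain there is a non-zero polynomial $\Delta$ in the entries of an array such that, for all $Z,Y$ of format $\bn$,
\[
\Delta(Z)\ne0\ \text{ and }\ \Sig_{\le k}(Z)=\Sig_{\le k}(Y)\quad\implies\quad Z=Y.
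\]
\end{theorem}

The proof occupies Sections~\ref{sec:algo} and~\ref{sec:regular}.

\begin{example}
For $\bn=(1024,1024)$ we may take $c=4$ and $h=5$, which gives $k=20$.
\end{example}

For $\K\in\{\R,\C\}$, let $G_\K(\bn)$ be the least $k$ such that every array outside some algebraic hypersurface is determined by $\Sig_{\le k}$, up to zero slices, among all arrays of format $\bn$.

\begin{corollary}\label{cor:generic}
Fix $p\ge2$, $d\in\N$ and $\K\in\{\R,\C\}$. As $n\to\infty$,
\[
G_\K(n,\dots,n)=\Big(\frac{p}{p-1}+o(1)\Big)\frac{\log n}{\log\log n}.
\]
\end{corollary}
\begin{proof}
For the upper bound, apply Theorem~\ref{thm:generic} with
\[
c=\Big\lceil\frac{\log n}{(\log\log n)^2}\Big\rceil,\qquad h=\Big\lceil\frac{\log n}{(p-1)\log c}\Big\rceil .
\]
Here $\log c=(1+o(1))\log\log n$ and $c=o(h)$.

For the lower bound, describe a composition of weight $j$ by listing $j$ positions with channels, sorted by their first coordinate. There are $2^{j-1}$ possibilities for the first coordinates, at most $j^{(p-1)j}$ for the others, and $d^j$ for the channels. So there are at most $(2dk^{p-1})^k$ non-empty compositions of weight at most $k$.

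If $k=G_\K(n,\dots,n)$, then $\Sig_{\le k}$ is injective on a non-empty Euclidean open set of packed arrays. Invariance of domain gives $(2dk^{p-1})^k\ge n^p$. Hence either $k>\log n$, or
\[
k\ge\frac{p\log n}{(p-1)\log\log n+\log(2d)}.\qedhere
\]
\end{proof}

\section{Algorithmic considerations}\label{sec:algo}

We now give an explicit condition under which an array can be reconstructed by linear algebra. All linear algebra takes place over the fraction field of $\K$.

Fix $q\in\N$. Let $z$ be the first channel of $Z$, and let $z^{a,i}$ be obtained from $z$ by setting all entries with $x_a>i$ to zero. Define
\[
v^a_i:=\Sig_{\le q}(z^{a,i}),\qquad t^a_i:=\sum_{x_a\le i}z_{\bx},\qquad t^a_0:=0 .
\]
We regard $v^a_i$ as a column vector. Its entry at the empty composition is $1$.

\begin{definition}
The array $Z$ is \textbf{$q$-regular} if, for every axis $a$, the numbers $t^a_0,\dots,t^a_{n_a}$ are distinct and the vectors $v^a_1,\dots,v^a_{n_a}$ are linearly independent.
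\end{definition}

\begin{lemma}\label{lem:reconstruct}
Let $Z$ be $q$-regular and $k\ge\max\{2q+2,\,pq+1\}$. If $Y$ has the same format as $Z$ and $\Sig_{\le k}(Y)=\Sig_{\le k}(Z)$, then $Y=Z$.
\end{lemma}
\begin{proof}
Fix an axis $a$ and drop it from the notation. Put $r_i=t_i-t_{i-1}\neq0$. Let $V$ be the matrix with columns $v_i$, and let $R$ and $T$ be the diagonal matrices with entries $r_i$ and $t_i$, for $i\in[n_a]$. Primes denote the same objects for $Y$. Consider
\begin{equation}\label{eq:moments}
VRV^\top=\sum_{\bx}z_{\bx}\,v_{x_a}v_{x_a}^\top,\qquad
VRTV^\top=\sum_{\bx}z_{\bx}\,t_{x_a}v_{x_a}v_{x_a}^\top .
\end{equation}
Each entry of these matrices is an order sum of degree at most $2q+2$. Indeed, passing from $z$ to $z^{a,x_a}$ only imposes conditions $y_a\le x_a$ on the summation variables. By Lemma~\ref{lem:order}, the matrices \eqref{eq:moments} are the same for $Z$ and $Y$.

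The column space of $VRV^\top$ is that of $V$, and has dimension $n_a$. It is contained in the column space of $V'$, which has only $n_a$ columns. Thus $V'=VQ$ with $Q$ invertible. Cancelling $V$ gives
\[
R=QR'Q^\top,\qquad RT=QR'T'Q^\top .
\]
Therefore $R'$ is invertible and $T=(RT)R^{-1}=QT'Q^{-1}$. The diagonal entries of $T$ are distinct, so $TQ=QT'$ leaves exactly one non-zero entry in each column of $Q$. The row of the empty composition in $V'=VQ$ shows that this entry is $1$. Hence there is a permutation $\pi$ with
\[
v'_i=v_{\pi(i)},\qquad t'_i=t_{\pi(i)},\qquad r'_i=r_{\pi(i)} .
\]
It follows that $t'_{i-1}=t'_i-r'_i=t_{\pi(i)-1}$. For $i=1$ this reads $t_0=t_{\pi(1)-1}$, so $\pi(1)=1$. For $i>1$ it reads $t_{\pi(i-1)}=t_{\pi(i)-1}$, so $\pi(i)=\pi(i-1)+1$. Thus $\pi$ is the identity, and $Z$ and $Y$ have the same vectors $v^a_i$ on every axis.

Finally, for each channel $j$ the entries of
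\begin{equation}\label{eq:final}
\sum_{\bx}Z_{\bx,j}\;v^1_{x_1}\otimes\dots\otimes v^p_{x_p}
\end{equation}
are order sums of degree at most $pq+1$. So \eqref{eq:final} is unchanged when $Z_{\bx,j}$ is replaced by $Y_{\bx,j}$. The tensors $v^1_{x_1}\otimes\dots\otimes v^p_{x_p}$ are linearly independent, and hence $Y=Z$.
\end{proof}

\begin{remark}
The proof is constructive. For each axis, one reads off the two matrices \eqref{eq:moments} from the signature and diagonalizes them simultaneously, as in \cite{Har70,LRA93}. This yields the triples $(v_i,t_i,r_i)$, which are put in order using $t_i-r_i=t_{i-1}$. The entries of $Z$ then solve the linear system \eqref{eq:final}.
\end{remark}

\section{Technical details and proofs}\label{sec:proofs}

\subsection{Covers and upper bounds}\label{sec:covers}

A \textbf{cover} of a packed array $Z$ is a subset $C$ of its support that meets every slice. For each $\bx\in C$ choose a channel $j(\bx)$ with $Z_{\bx,j(\bx)}\ne0$. Let $e_{\bx,j}$ be the exponent array with a single $1$, at position $\bx$ in channel $j$. Then
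\[
\ba_C:=\sum_{\bx\in C}e_{\bx,j(\bx)}
\]
is a composition of size $\size(Z)$ and weight $|C|$. For any array $Y$ of format $\size(Z)$, only the identity $\iota$ occurs in the corresponding coefficients. Thus
\begin{equation}\label{eq:quotient}
\langle\Sig(Y),\ba_C\rangle=\prod_{\bx\in C}Y_{\bx,j(\bx)},\qquad
\langle\Sig(Y),\ba_C+e_{\bx,j}\rangle=Y_{\bx,j}\,\langle\Sig(Y),\ba_C\rangle
\end{equation}
for every position $\bx$ and channel $j$. In particular $\langle\Sig(Z),\ba_C\rangle\ne0$.

\begin{lemma}\label{lem:cover}
Let $Z$ and $Y$ be packed arrays, each having a cover with at most $k$ elements.
\begin{enumerate}
\item If $\Sig_{\le k}(Z)=\Sig_{\le k}(Y)$, then $\size(Z)=\size(Y)$.
\item If moreover one of them has a cover with at most $k-1$ elements, then $Z=Y$.
\item If $\K\in\{\R,\C\}$ and $Z$ has a cover with at most $k-1$ elements, then $\Sig_{\le k}$ has injective differential at $Z$, on the arrays of format $\size(Z)$.
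\end{enumerate}
Only the coefficients at compositions of size $\size(Z)$ or $\size(Y)$ are needed for these conclusions.
\end{lemma}
\begin{proof}
For a cover $C$ of $Z$ with $|C|\le k$ we have $\langle\Sig(Y),\ba_C\rangle=\langle\Sig(Z),\ba_C\rangle\ne0$. This forces $\size(Y)\ge\size(Z)$, and part 1 follows by symmetry. For part 2, cancel the non-zero factor in the second identity of \eqref{eq:quotient}. That identity also expresses each entry, near $Z$, as a quotient of two coefficients with non-zero denominator. This gives part 3.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:p}]
Let $Z$ be non-empty and packed of size $\bs\le\bn$. By Lemma~\ref{lem:cover} it suffices to find a cover with at most $\sum_a(n_a-1)$ elements. If at most one $s_a$ exceeds $1$, then the support has $\max_as_a$ elements, which is within this bound because $n_1,n_2\ge2$.

Otherwise two points of the support differ in at least two coordinates. Indeed, points that pairwise differ in only one coordinate lie on a single axis-parallel line. These two points meet at least $p+2$ slices. Adding one point for each remaining slice gives a cover with at most $2+\sum_as_a-(p+2)=\sum_a(s_a-1)$ elements.
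\end{proof}

Now let $p=2$. Denote by $\nu(Z)$ the largest number of non-zero entries of $Z$ in pairwise different rows and columns. By K\H{o}nig's theorem \cite{LP86}, this is also the least number of rows and columns that together contain the support. Start from $\nu(Z)$ such entries and add one entry for each row or column not yet met. This shows that a packed $s\times t$ matrix has a cover with at most
\begin{equation}\label{eq:gallai}
s+t-\nu(Z)
\end{equation}
elements.

Call a packed $s\times t$ matrix a \textbf{cross} if $s,t\ge3$ and $\nu(Z)=2$. The support of a cross cannot lie in two rows or in two columns. It therefore lies in one row $r$ and one column $c$. Since $Z$ is packed, the support contains
\[
C_{r,c}:=\{(r,j)\mid j\ne c\}\cup\{(i,c)\mid i\ne r\},
\]
which is a cover with $s+t-2$ elements. The entry at $(r,c)$ may or may not be zero.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
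Write $\ell=\ell(m,n)$, and consider a non-empty packed $s\times t$ matrix with $s\le m$ and $t\le n$. If $\min\{s,t\}\le2$, then $\nu=\min\{s,t\}$, and \eqref{eq:gallai} equals $\max\{s,t\}\le\ell-1$. If $\nu\ge3$, then \eqref{eq:gallai} is at most $m+n-3\le\ell-1$. In the remaining case the matrix is a cross, and it has a cover with at most $\ell$ elements.

Let $Z,Y$ be packed, of size at most $(m,n)$, with $\Sig_{\le\ell}(Z)=\Sig_{\le\ell}(Y)$. By Lemma~\ref{lem:cover} they have the same size $(s,t)$, and they are equal unless both are crosses. So assume that both are crosses, and let $r,c$ be the row and column belonging to $Z$.

Apply \eqref{eq:quotient} to the cover $C_{r,c}$. It shows that $Y$ is non-zero at every position of $C_{r,c}$. Suppose that $Y_{(i,j)}\ne0$ for some $i\ne r$ and $j\ne c$. Choose $i'\notin\{i,r\}$ and $j'\notin\{j,c\}$. The positions $(i,j)$, $(i',c)$, $(r,j')$ then give $\nu(Y)\ge3$, a contradiction. Hence $Y$ is also supported in row $r$ and column $c$.

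In both matrices, every row other than $r$ has just one non-zero entry. A coefficient at a composition with one row and at least two columns therefore depends on row $r$ alone. The normal forms of the $r$-th rows of $Z$ and $Y$ have at least $t-1\ge2$ entries and at most $t\le\ell-1$ entries. By Lemma~\ref{lem:cover}, including its last sentence, these normal forms agree. A zero can occur only in column $c$, so the $r$-th rows agree. The same argument applies to the $c$-th columns, and $Z=Y$.
\end{proof}

\subsection{Roots of unity and lower bounds}\label{sec:roots}

For lower bounds it suffices to treat $d=1$, since the other channels may be set to zero.

The signature of a single row $u=(u_1,\dots,u_n)$ is supported on compositions with one row. View these as words in letters $A_1,A_2,\dots$, where $A_j$ has weight $j$. In the algebra of formal series in these non-commuting letters,
\[
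\Sig(u)=g(u_1)\cdots g(u_n),\qquad g(x):=1+\sum_{j\ge1}x^jA_j .
\]
The following fact is classical, compare \cite{KLT97}.

\begin{lemma}\label{lem:roots}
Let $\K$ be an algebraically closed field and $n\in\N$. There is a row $u$ with $n$ non-zero entries such that $\Sig(u)-1$ has only terms of weight at least $n$. Over $\C$ one may take $u=(1,\omega,\dots,\omega^{n-1})$ with $\omega=e^{2\pi i/n}$.
\end{lemma}
\begin{proof}
Suppose first that $\K$ contains a primitive $n$-th root of unity $\omega$, and let $S=g(1)g(\omega)\cdots g(\omega^{n-1})$. Let $\theta$ be the automorphism that multiplies terms of weight $k$ by $\omega^k$. Then
\[
\theta(S)=g(\omega)\cdots g(\omega^{n-1})g(1)=g(1)^{-1}S\,g(1).
\]
Let $S_k$ be the non-zero homogeneous part of $S-1$ of least weight $k$. Conjugation by $g(1)$ does not change this part. So $\omega^kS_k=S_k$, and $n$ divides $k$.

Otherwise $\K$ has positive characteristic, and $n=n'n''$, where $n''$ is a power of the characteristic and $n'$ is prime to it. Take the row of length $n'$ just constructed, with signature $S$, and repeat it $n''$ times. The result has signature $S^{n''}=1+(S-1)^{n''}$, as required.
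\end{proof}

We also use Chen's identity for diagonal concatenation \cite[Section 2.5]{DS22}. For packed matrices $U,W$ and the block matrix $\diag(U,W)$, it states
\begin{equation}\label{eq:chen}
\langle\Sig(\diag(U,W)),\ba\rangle=\sum_{\diag(\bb,\bb')=\ba}\langle\Sig(U),\bb\rangle\,\langle\Sig(W),\bb'\rangle ,
\end{equation}
where $\bb$ and $\bb'$ may be empty.

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts 2 and 3]
Let $m,n\ge3$ and let $\K$ be algebraically closed. By Lemma~\ref{lem:roots} and its transpose, choose a row $U$ of length $n-1$ and a column $W$ of length $m-1$ whose non-empty coefficients vanish below weights $n-1$ and $m-1$, respectively.

Let $\ba$ be non-empty of weight less than $m+n-2$. In \eqref{eq:chen}, every summand with both $\bb$ and $\bb'$ non-empty vanishes. The same holds with $U$ and $W$ exchanged. Therefore
\[
\langle\Sig(\diag(U,W)),\ba\rangle=\langle\Sig(U),\ba\rangle+\langle\Sig(W),\ba\rangle=\langle\Sig(\diag(W,U)),\ba\rangle .
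\]
Both block matrices are packed of size $(m,n)$, and they differ at position $(1,2)$. Hence $L_\K(m,n)\ge m+n-2$. This proves part 3, and part 2 for $m,n\ge3$.

It remains to treat $\K=\C$ and $\min\{m,n\}\le2$. By symmetry assume $m\le n$, so that $n\ge2$ and $\ell(m,n)=n+1$. Take $u=(1,\omega,\dots,\omega^{n-1})$ as in Lemma~\ref{lem:roots}. A coefficient of weight $k$ of $\omega u$ is $\omega^k$ times that of $u$. Both vanish for $0<k<n$, and they agree for $k=n$. The packed rows $u$ and $\omega u$ are different. Padding them with zero rows gives $L_\C(m,n)\ge n+1$.
\end{proof}

Placing these matrices in the plane $x_3=\dots=x_p=1$ proves the lower bound in Theorem~\ref{thm:p}.

\subsection{Stability}\label{sec:stable}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
\emph{Upper bound for general $p$.} We have seen that every packed array of size $\bn$ has a cover with at most $\sum_a(n_a-1)$ elements. Apply Lemma~\ref{lem:cover}.

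\medskip
\emph{Lower bound.} Again let $d=1$. The \emph{$a$-th arm} is the set of positions $\bx$ with $x_a\ge2$ and $x_b=1$ for all $b\ne a$. Let $Z$ be $1$ on the arms and $0$ elsewhere. This array is packed. Define a non-zero tangent vector by
\[
H_{\bx}:=\prod_{a=1}^p(-1)^{x_a}\binom{n_a-2}{x_a-2}\quad\text{if all }x_a\ge2,\qquad H_{\bx}:=0\quad\text{otherwise}.
\]
We claim that every coefficient of weight $k\le\sum_a(n_a-2)$ has derivative zero at $Z$ in direction $H$.

By Lemma~\ref{lem:order}, the derivative is
\[
\sum_{l=1}^k\ \sum_{\bx^1,\dots,\bx^k}H_{\bx^l}\prod_{l'\ne l}Z_{\bx^{l'}},
\]
where the inner sum runs over the tuples of one order type. Fix $l$, and fix for each $l'\ne l$ the arm that contains $\bx^{l'}$. Let $h_a$ be the number of indices assigned to arm $a$, so that $\sum_ah_a=k-1$.

Given $\bx=\bx^l$ with all $x_a\ge2$, we count the choices for the other points, one axis at a time. On axis $a$, the points of the other arms have coordinate $1$, and those of arm $a$ have coordinates in $\{2,\dots,n_a\}$. If the assignment of arms contradicts the order type, the count is zero for every $\bx$. Otherwise it equals
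\[
\prod_{a=1}^p\binom{x_a-2}{\alpha_a}\binom{n_a-x_a}{\beta_a}.
\]
Here $\alpha_a$ and $\beta_a$ are the numbers of distinct coordinates that the order type prescribes on arm $a$ below and above $x_a$. The $a$-th factor is a polynomial in $x_a$ of degree $\alpha_a+\beta_a\le h_a$.

Since $\sum_ah_a<\sum_a(n_a-2)$, some axis has $h_a<n_a-2$. Summation against $(-1)^{x_a}\binom{n_a-2}{x_a-2}$ is a finite difference of order $n_a-2$, and it annihilates that factor. This proves the claim, and hence $L^{\mathsf{st}}_\K(\bn)\ge1+\sum_a(n_a-2)$.

\medskip
\emph{Two parameters.} Let $k=m+n-2$. The map $\Sig_{\le k}$ is injective on packed $m\times n$ matrices by Theorem~\ref{thm:main}. Over $\C$, the block matrices of Section~\ref{sec:roots} show that this fails for smaller $k$. It remains to check the differential of $\Sig_{\le k}$. By \eqref{eq:gallai} and Lemma~\ref{lem:cover}, we only need to consider a cross $Z$, with row $r$ and column $c$. Let $H$ be in the kernel of the differential.

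For $i\ne r$ and $j\ne c$, remove $(i,c)$ and $(r,j)$ from $C_{r,c}$ and add $(i,j)$, with an arbitrary channel. The new set still meets all rows and columns. Its composition has weight $m+n-3$, and the coefficient is a monomial of which only the factor at $(i,j)$ vanishes at $Z$. Differentiating gives $H_{(i,j)}=0$.

Thus $Z+\varepsilon H$ is supported in row $r$ and column $c$. Its coefficients at compositions with one row and at least two columns depend only on row $r$. If $Z_{(r,c)}\ne0$, then this row is packed, and part 3 of Lemma~\ref{lem:cover} shows that $H$ vanishes on it, because $n+1\le k$.

If $Z_{(r,c)}=0$, consider the $1\times n$ composition with one unit exponent in each column, placed in a non-zero channel of $Z_{(r,j)}$ for $j\ne c$ and in an arbitrary channel for $j=c$. Differentiating its coefficient gives $H_{(r,c)}=0$. Now apply part 3 of Lemma~\ref{lem:cover} to row $r$ with its $c$-th entry deleted.

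In both cases $H$ vanishes on row $r$. By symmetry it vanishes on column $c$, so $H=0$.
\end{proof}

\subsection{Generic arrays are regular}\label{sec:regular}

Let $\xi_{i,w}$, for $i\in\N$ and $w$ in an alphabet of $N$ letters, be indeterminates over the fraction field of $\K$. Let $F$ be the field of rational functions in them. Denote by $\mathcal A$ the free associative $F$-algebra on symbols $B_w$, modulo words of length greater than $h$. Its dimension is $D=1+N+\dots+N^h$. Put
\[
g_i:=1+\sum_w\xi_{i,w}B_w,\qquad S_i:=g_1\cdots g_i\in\mathcal A .
\]

\begin{lemma}\label{lem:independent}
The elements $S_1,\dots,S_D$ are linearly independent over $F$.
\end{lemma}
\begin{proof}
Let $r\ge1$ be maximal such that $S_1,\dots,S_r$ are independent, and let $\mathcal W$ be their span. Then $S_{r+1}=\sum_{i\le r}\lambda_iS_i$ with $\lambda_i\in F$.

The shift $\tau:\xi_{i,w}\mapsto\xi_{i+1,w}$ is a field endomorphism of $F$. It acts on $\mathcal A$ coefficientwise, and $g_1\tau(S_i)=S_{i+1}$. Applying $g_1\tau(\cdot)$ to the relation $j$ times shows that $S_{r+j+1}$ is in the span of $S_{j+1},\dots,S_{j+r}$. By induction, all $S_i$ belong to $\mathcal W$.

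Suppose $r<D$. The coordinates of $S_1,\dots,S_r$ lie in the subfield $F_r$ generated by the $\xi_{i,w}$ with $i\le r$. So there is a non-zero linear form $\varphi$ on $\mathcal A$, with coefficients in $F_r$, that vanishes on $\mathcal W$. In particular
\[
\varphi(S_r\,g_{r+1}\cdots g_{r+h})=0 .
\]
This is a polynomial identity over $F_r$ in the later indeterminates. For $0\le l\le h$, its coefficient at $\xi_{r+1,w_1}\cdots\xi_{r+l,w_l}$ is $\varphi(S_rB_{w_1}\cdots B_{w_l})$. Hence $\varphi$ vanishes on $S_r\mathcal A$. Since $S_r$ is invertible, $\varphi=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Put $q=c+h$. Then $k\ge\max\{2q+2,pq+1\}$. By Lemma~\ref{lem:reconstruct} it suffices to find a non-zero polynomial $\Delta$ such that $\Delta(Z)\ne0$ implies $q$-regularity.

The differences $t^a_i-t^a_j$, for $i\ne j$, are non-zero linear forms. We show that, for each axis $a$, the matrix with columns $v^a_1,\dots,v^a_{n_a}$ has an $n_a\times n_a$ minor that is a non-zero polynomial. The product of all these linear forms and of one such minor for each axis is then the required $\Delta$.

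Fix $a$. We may specialize variables, so set $z_{\bx}=0$ unless $x_b\le c$ for all $b\ne a$. Name the remaining variables $\xi_{i,w}$, where $i=x_a$ and $w=(x_b)_{b\ne a}$. The alphabet is $[c]^{p-1}$, and $N=c^{p-1}$.

For a word $w_1\cdots w_l$ with $0\le l\le h$, consider the order sum of degree $c+l$ over all points $\by^1,\dots,\by^c,\bx^1,\dots,\bx^l$ that satisfy
\[
y^1_b<\dots<y^c_b\quad(b\ne a),\qquad
x^1_a<\dots<x^l_a,\qquad
x^j_b=y^{(w_j)_b}_b\quad(b\ne a,\ j\in[l]).
\]
Evaluate it at $z^{a,i}$. On each axis $b\ne a$ only $c$ slices are non-zero, so the first condition forces $y^s_b=s$ in every non-zero term. The value is therefore
\[
E_i\cdot\sum_{i_1<\dots<i_l\le i}\xi_{i_1,w_1}\cdots\xi_{i_l,w_l},
\qquad\text{where}\quad
E_i:=\prod_{s=1}^c\ \sum_{i'\le i}\xi_{i',(s,\dots,s)}\ne0 .
\]
This is the coefficient of $B_{w_1}\cdots B_{w_l}$ in $E_iS_i$.

By Lemma~\ref{lem:order} there is thus a linear map, independent of $i$, that sends $v^a_i$ to $E_iS_i$. Since $n_a\le N^h\le D$, Lemma~\ref{lem:independent} shows that the elements $E_iS_i$, $i\in[n_a]$, are independent over $F$. So the specialized vectors $v^a_i$ are independent, and some $n_a\times n_a$ minor is non-zero.
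\end{proof}

\section{Conclusions and outlook}

Theorem~\ref{thm:main} turns the completeness theorem of \cite{DS22} into an exact statement: $\ell(m,n)$ is the least level that works over every integral domain, and it is needed over $\C$. Theorem~\ref{thm:stable} shows that real images need essentially the same level for stable recovery. Generic data are far easier, and Corollary~\ref{cor:generic} gives their level asymptotically for every $p\ge2$.

The following questions are not settled here.
\begin{itemize}
\item Without the stability requirement, we only locate $L_\R(n,n)$ between $(2+o(1))\log n/\log\log n$ and $2n-2$. \emph{Is it sublinear, as the corresponding quantity for $k$-decks is?}

\item Theorem~\ref{thm:stable} leaves two possible values for real images. \emph{Is $L^{\mathsf{st}}_\R(m,n)=m+n-3$ for large $m$ and $n$?}

\item For $p\ge3$ we determine the stable level up to an additive error $p$, but the bounds of Theorem~\ref{thm:p} differ by a factor of about $p/2$. \emph{Is $L_\C(n,\dots,n)=2n+O(1)$ for all $p\ge3$?}

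\item The matching bounds of Corollary~\ref{cor:generic} concern equal side lengths. \emph{Does counting coefficients also predict the generic level of very elongated images?}
\end{itemize}

\begin{thebibliography}{FMP25}

\bibitem[AFS19]{AFS19} C.~Am\'endola, P.~Friz and B.~Sturmfels. Varieties of signature tensors. \emph{Forum Math. Sigma} 7, 2019. arXiv:1804.08325.

\bibitem[ARS26]{ARS26} C.~Am\'endola, G.~Riffo and L.~Schmitz. Universal varieties for signatures of membranes. arXiv:2610.16724, 2026.

\bibitem[BP23]{BP23} C.~Bellingeri and R.~Penaguiao. Discrete signature varieties. arXiv:2303.13377, 2023.

\bibitem[DET20]{DET20} J.~Diehl, K.~Ebrahimi-Fard and N.~Tapia. Time-warping invariants of multidimensional time series. \emph{Acta Appl. Math.} 170, 2020. arXiv:1906.05823.

\bibitem[DET22]{DET22} J.~Diehl, K.~Ebrahimi-Fard and N.~Tapia. Tropical time series, iterated-sums signatures and quasisymmetric functions. \emph{SIAM J. Appl. Algebra Geom.} 6, 2022. arXiv:2009.08443.

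\bibitem[DS22]{DS22} J.~Diehl and L.~Schmitz. Two-parameter sums signatures and corresponding quasisymmetric functions. arXiv:2210.14247, 2022.

\bibitem[FMP25]{FMP25} L.~Foissy, C.~Malvenuto and F.~Patras. Matrix symmetric and quasi-symmetric functions and noncommutative representation theory. arXiv:2503.14417, 2025.

\bibitem[Har70]{Har70} R.~A.~Harshman. Foundations of the PARAFAC procedure. \emph{UCLA Working Papers in Phonetics} 16, 1970.

\bibitem[KLS09]{KLS09} G.~K\'os, P.~Ligeti and P.~Sziklai. Reconstruction of matrices from submatrices. \emph{Math. Comp.} 78, 2009.

\bibitem[KLT97]{KLT97} D.~Krob, B.~Leclerc and J.-Y.~Thibon. Noncommutative symmetric functions II: Transformations of alphabets. \emph{Internat. J. Algebra Comput.} 7, 1997.

\bibitem[Kly74]{Kly74} A.~A.~Klyachko. Lie elements in the tensor algebra. \emph{Siberian Math. J.} 15, 1974.

\bibitem[KR97]{KR97} I.~Krasikov and Y.~Roditty. On a reconstruction problem for sequences. \emph{J. Combin. Theory Ser. A} 77, 1997.

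\bibitem[LP86]{LP86} L.~Lov\'asz and M.~D.~Plummer. \emph{Matching Theory}. North-Holland, 1986.

\bibitem[LRA93]{LRA93} S.~E.~Leurgans, R.~T.~Ross and R.~B.~Abel. A decomposition for three-way arrays. \emph{SIAM J. Matrix Anal. Appl.} 14, 1993.

\bibitem[LS24]{LS24} F.~Lotter and L.~Schmitz. Signature matrices of membranes. arXiv:2409.11996, 2024.

\bibitem[PSS19]{PSS19} M.~Pfeffer, A.~Seigal and B.~Sturmfels. Learning paths from signature tensors. \emph{SIAM J. Matrix Anal. Appl.} 40, 2019. arXiv:1809.01588.

\bibitem[Sch25]{Sch25} L.~Schmitz. An efficient algorithm for path recovery from signature tensors. arXiv:2512.14218, 2025.

\bibitem[ST24]{ST24} L.~Schmitz and N.~Tapia. Free generators and Hoffman's isomorphism for the two-parameter shuffle algebra. arXiv:2401.06691, 2024.

\bibitem[ZZ24]{ZZ24} X.~Zhang and W.~Zhong. Reconstruction of hypermatrices from subhypermatrices. arXiv:2401.03906, 2024.

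\end{thebibliography}

\end{document}
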